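\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exe}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\hypo}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\tr}[1]{{}^{\mathrm t}\!#1}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Extending hypoellipticity: operators with a symmetry, and a counterexample}
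\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of differential operators with a symmetry whose principal symbol omits a ray on the characteristic set. We prove that their Gevrey or analytic hypoellipticity is the same whether one starts from ultradistributions or hyperfunctions, from distributions, or from functions only slightly less regular than required. It is also equivalent to the absence of very singular solutions. This extends theorems of de Lessa Victor and Ragognette. Without the symmetry the statement is false, even for H\"ormander's operators: $\del_t^2+t^4\del_y^2-y\del_y$ is analytic-hypoelliptic, yet it annihilates a hyperfunction which is not a distribution.
\end{abstract}

\maketitle

\section{Introduction}

A statement of hypoellipticity involves two choices: the regularity to be proved, and the space in which solutions are assumed to lie. For Gevrey regularity of order $s\ge1$ the latter is usually the space of distributions. One may instead take smooth functions, or ultradistributions of order $s$, which for $s=1$ means hyperfunctions. Two questions arise:
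\begin{itemize}
\item Does hypoellipticity depend on the starting space?
\item When it fails, must there be solutions which are not even distributions?
\end{itemize}

Cordaro and Hanges \cite{CH1,CH2} found such singular solutions for the Baouendi--Goulaouic operator. They also proved a duality theorem which shows that, under an $L^2$ estimate, hypoellipticity passes from distributions to hyperfunctions if it holds for \emph{both} the operator and its transpose. Galkowski and Zworski \cite{GZ} studied the Keldysh operator, for which smooth functions and distributions give different answers.

The closest work to ours is that of de Lessa Victor and Ragognette \cite{LR}. They settle both questions for constant coefficients \cite[Theorems 3.2 and 3.3]{LR}. For operators \emph{of tube type} with real-analytic coefficients, and $1<s<r$, they show that hypoellipticity of order $s$ extends from Gevrey functions of order $r$ to ultradistributions of order $s$ \cite[Theorem 5.1]{LR}; the case $s=1$ is announced in a remark. For locally integrable structures they reach ultradistributions of each order larger than $s$ \cite[Theorem 7.4]{LR}.

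After fixing notation in Section~\ref{s2}, we prove in Section~\ref{s3} one theorem which contains these extension results. Its hypothesis, condition $(\mathfrak a)$, is that the system $P$ commutes, modulo its own equations, with a differential operator whose principal symbol omits a closed ray on the characteristic set of $P$. Besides the three classes above, this covers all left-invariant systems on Lie groups. Theorem~\ref{main} holds for every $s\geq1$, with coefficients of Gevrey order $s$. It says that if some ultradistribution $u$ of order $s$ has $Pu\in G^s$ and $u\notin G^s$, then
\begin{itemize}
\item there is such a $u$ which is a Gevrey function of \emph{all} orders $r>s$ at once, and even one whose derivatives of order $k$ are bounded by $C^{k+1}k!^s\,l_k^k$, where $l_k\to\infty$ is any prescribed sequence;
\item for every $r>s$ there is such a $u$ which is \emph{not} an ultradistribution of order $r$.
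\end{itemize}
The ray cannot be reduced to its vertex: commuting with an elliptic operator is not enough (Example~\ref{ray}).

One would like to dispense with the symmetry altogether, at least for H\"ormander's operators. In Section~\ref{s4} we show that this is impossible. For
\[
P=\del_t^2+t^{2q-2}\del_y^2-y\del_y,\qquad q\ge3,
\]
Theorem~\ref{counter} gives the following:
\begin{itemize}
\item with respect to distributions, $P$ is analytic-hypoelliptic and Gevrey-hypoelliptic of every order;
\item this extends to ultradistributions of order $s$ if and only if $s\ge q/2$, so it does not extend to hyperfunctions;
\item the transpose of $P$ is not analytic-hypoelliptic, although all its hyperfunction solutions are smooth and all its solutions of Gevrey order less than $q/2$ are real-analytic.
\end{itemize}
We know of no earlier example of an analytic-hypoelliptic operator with a non-analytic hyperfunction solution.

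The Appendix contains our main tool, a parametrix for entire functions of a differential operator with variable coefficients. The strategy of writing a solution as an infinite order operator applied to a regular function is that of \cite{LR}, and rests on ideas of Kaneko \cite{Ka} and Komatsu \cite{Ko}. The use of such operators to worsen a solution is also taken from the constant coefficient case in \cite{LR}.

\section{Notions of hypoellipticity}\label{s2}

For $s>1$, let $G^s$ and $\D'_s$ be the sheaves of Gevrey functions and ultradistributions of Roumieu type on $\R^n$. Let $G^1$ be the sheaf of real-analytic functions and $\D'_1=\mathcal B$ that of hyperfunctions. Thus
\[
G^s\subset G^r\subset\Cinf\subset\D'\subset\D'_r\subset\D'_s,\qquad 1\le s<r.
\]
Given a sequence $M=(M_k)$ of positive numbers, $G^M$ denotes the sheaf of smooth functions which locally satisfy $|\del^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$.

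A \emph{system} is a column $P=(P_1,\dots,P_d)$ of scalar differential operators. We write $\Char P$ for the common zero set of their principal symbols in $\{\xi\ne0\}$, and $\Char_xP$ for its fiber at $x$. The following notation comes from \cite{LR}.

\begin{Def}
Let $\mathcal H\subset\mathcal G\subset\mathcal F$ be sheaves. We say that $P$ is $\hypo(\mathcal F,\mathcal G,\mathcal H)$ if, on every open subset of its domain, $u\in\mathcal F$ and $Pu\in\mathcal H$ imply $u\in\mathcal G$. When $\mathcal H=\mathcal G$ we write $\hypo(\mathcal F,\mathcal G)$.
\end{Def}

\subsection{Wave-front sets}
Let $\E'_s$ be the space of compactly supported sections of $\D'_s$. If $u\in\E'_s$, then for every $h>0$ and every neighborhood $W$ of $\supp u$,
\begin{equation}\label{pair}
|\langle u,\varphi\rangle|\le C_{h,W}\|\varphi\|_{h,W},\qquad
\|\varphi\|_{h,W}=\sup_\alpha\sup_W\frac{|\del^\alpha\varphi|}{h^{|\alpha|}|\alpha|!^s}.
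\end{equation}
For a fixed $\kappa>0$ put
\[
N_\xi=|\xi|^{1/s},\quad e_\xi(y)=e^{iy\cdot\xi},\quad g_{x,\xi}(y)=e^{-\kappa|\xi||y-x|^2},\quad
\mathsf Tu(x,\xi)=\langle u,e_{-\xi}\,g_{x,\xi}\rangle .
\]
We use three standard facts about the wave-front set $WF_s$.
\begin{itemize}
\item[(W1)] Whatever the value of $\kappa$, one has $(x_0,\xi_0)\notin WF_s(u)$ if and only if $|\mathsf Tu(x,\xi)|\le Ce^{-cN_\xi}$ on a conic neighborhood of $(x_0,\xi_0)$, for some $C,c>0$. See \cite[Theorem 9.6.3]{H2} for $s=1$ and \cite{CK,HM} for $s>1$.
\item[(W2)] If $P$ has $G^s$ coefficients, $u\in\D'_s$ and $Pu\in G^s$, then $WF_s(u)\subset\Char P$. This is also the case $Q(z)=z$ of Proposition~\ref{reg}(1).
\item[(W3)] If $X$ is a constant vector field and $\|X^ku\|_{L^2(U)}\le C^{k+1}k!^s$ for all $k$, then $WF_s(u|_U)\subset\Char X$. This is immediate from the definition of $WF_s$ by sequences of cutoffs \cite[Section 8.4]{H2}.
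\end{itemize}
The fiber of $WF_s(u)$ at the origin is denoted by $\Sigma(u)$. It is empty exactly when $u\in G^s$ near the origin. All cones are subsets of $\R^n\setminus\{0\}$.

\subsection{The transpose}
We shall need the following duality theorem.

\begin{Teo}[{\cite[Theorem 2]{CH1}, \cite[Lemma 2.1]{CH2}}]\label{CH}
Let $s\ge1$ and let $P$ be a scalar operator with real-analytic coefficients. Assume that $\|\varphi\|_{L^2}\le C_U\|\tr P\varphi\|_{L^2}$ for $\varphi\in\Cinf_c(U)$, whenever $U$ is relatively compact in the domain of $P$. If $P$ is $\hypo(\D',G^s)$, then $\tr P$ is $\hypo(\D'_s,L^2_{\rm loc})$.
\end{Teo}

By a \emph{H\"ormander's operator} we mean $\sum_{i\ge1}X_i^2+X_0+c$, with real-analytic coefficients, where $X_0,X_1,\dots$ are real vector fields satisfying the bracket condition. The transpose is of the same kind. These operators are $\hypo(\D',\Cinf)$ by \cite{H1}, and they satisfy the above estimate on small open sets (see \cite[Section 6.1]{LR}). So for H\"ormander's operators
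\begin{equation}\label{dual}
P\text{ is }\hypo(\D',G^s)\ \Longrightarrow\ \tr P\text{ is }\hypo(\D'_s,\Cinf).
\end{equation}

\section{Extending hypoellipticity for systems with a symmetry}\label{s3}

In this section $s\ge1$, and $P$ is a system with $G^s$ coefficients on an open set $\Omega\subset\R^n$.

\begin{Def}
We say that $P$ satisfies \emph{condition $(\mathfrak a)$} if near each $x_0\in\Omega$ there is a scalar differential operator $J$ of order $m\ge1$, with $G^s$ coefficients, such that
\begin{itemize}
\item $[P_i,J]=\sum_kB_{ik}P_k$, where the $B_{ik}$ are differential operators of order less than $m$ with $G^s$ coefficients;
\item the principal symbol $j(\xi)$ of $J$ at $x_0$ maps $\Char_{x_0}P$ into the complement of a closed ray $e^{i\theta}[0,\infty)$.
\end{itemize}
\end{Def}

\begin{Teo}\label{main}
Assume that $P$ satisfies $(\mathfrak a)$. Let $r>s$, and let $M$ be any positive sequence with $(M_k/k!^s)^{1/k}\to\infty$. The following properties are equivalent:
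\begin{enumerate}
\item $P$ is $\hypo(\D'_s,G^s)$;
\item $P$ is $\hypo(\D',G^s)$;
\item $P$ is $\hypo(\Cinf,G^s)$;
\item $P$ is $\hypo(G^M,G^s)$;
\item $P$ is $\hypo(\D'_s,\D'_r,G^s)$.
\end{enumerate}
\end{Teo}

The choice $M_k=k!^r$ gives $G^M=G^r$, while $M_k=k!^s\log^k(k+2)$ gives a sheaf contained in every $G^r$ with $r>s$.

The proof is local, and we place $x_0$ at the origin. The first requirement in $(\mathfrak a)$ reads $PJ=J'P$, where the matrix $J'=J\,\mathrm{Id}+(B_{ik})$ has the same scalar principal symbol as $J$. If $m=1$, then $j$ is odd, so it omits a whole line on $\Char_0P$ and $j^2$ omits a ray. Passing to $J^2$ if necessary, and multiplying by a constant, we may assume that $m\ge2$ and that the ray is $(-\infty,0]$. We can then choose $c_0>0$ and open cones $\Gamma_1,\Gamma_2,\Gamma$ with
\[
\Char_0P\subset\Gamma_1,\qquad\overline{\Gamma_1}\subset\Gamma_2,\qquad\overline{\Gamma_2}\subset\Gamma,
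\]
and
\begin{equation}\label{sector}
\dist\big(j(\xi),(-\infty,0]\big)\ge2c_0|\xi|^m,\qquad\xi\in\Gamma .
\end{equation}
The Appendix now applies to both $J$ and $J'$. For every entire function $Q$ which is admissible in the sense of Definition~\ref{adm}, the operators $Q(J)$ and $Q(J')$ act on the sheaves $G^s$ and $\D'_s$, and
\begin{equation}\label{comm}
P\,Q(J)=Q(J')\,P .
\end{equation}

The main step is a structure theorem for solutions.

\begin{Pro}\label{rep}
Let $u\in\D'_s$ satisfy $Pu\in G^s$ near the origin. There are an admissible $Q$ and a function $v$ such that, near the origin,
\[
v\in G^M,\qquad Pv\in G^s,\qquad u-Q(J)v\in G^s .
\]
\end{Pro}

\begin{proof}
\emph{Step 1: reduction to a Fourier series.} By (W2), there are a small ball $V$ about the origin and a closed cone $\Gamma_0\subset\Gamma_1$ with $WF_s(u|_V)\subset V\times\Gamma_0$. Put $\mathbb T^n=\R^n/2\pi\Z^n$. There is $\tilde u\in\D'_s(\mathbb T^n)$ such that $\tilde u-u\in G^s$ near the origin and $WF_s(\tilde u)\subset\mathbb T^n\times\Gamma_0$. For $s>1$ it suffices to multiply $u$ by a cutoff. For $s=1$, take the microfunction which equals that of $u$ over $V$ and vanishes outside $\overline V\times\Gamma_0$. It extends to the whole cosphere bundle, because microfunctions form a flabby sheaf, and every global microfunction comes from a hyperfunction \cite{SKK}.

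The Fourier coefficients of $\tilde u$ satisfy $|c_\zeta|\le C_\epsilon e^{\epsilon N_\zeta}$ for every $\epsilon>0$. If $\mathsf T\tilde u$ is defined with the periodized Gaussian, then
\[
c_\zeta=(2\pi)^{-n}(\kappa|\zeta|/\pi)^{n/2}\int_{\mathbb T^n}\mathsf T\tilde u(x,\zeta)\,dx,\qquad\zeta\ne0 .
\]
By (W1) and compactness, $|c_\zeta|\le Ce^{-cN_\zeta}$ for $\zeta\notin\Gamma_1$. After subtracting a $G^s$ function we may therefore assume that $u=\sum c_\zeta e_\zeta$, where from now on $\zeta$ runs over $\Gamma_1\cap\Z^n$.

\emph{Step 2: definition of $v$.} Let $B$, $H$, $\delta$ and $\delta'$ be as in Lemma~\ref{par} for $L=J$. We take $\delta$ so small that $8\sqrt n\,\delta'\le1$. One further restriction on $\delta$, independent of $Q$, is made in Step 4. By Lemma~\ref{jets}(c) and the hypothesis on $M$,
\[
\Theta_\zeta:=\sup_k\frac{(2N_\zeta+Hk)^{sk}}{M_k}\le C_\epsilon e^{\epsilon N_\zeta}\qquad\text{for every }\epsilon>0 .
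\]
Hence Lemma~\ref{entire} gives an admissible $Q$ with
\begin{equation}\label{sum}
\sum|c_\zeta|\,\mm_\zeta\,(1+\Theta_\zeta)<\infty .
\end{equation}
Lemma~\ref{par} with $a=1$ provides functions $b_\zeta$ such that
\begin{equation}\label{bz}
[b_\zeta]_{\delta'N_\zeta}\le2\mm_\zeta\ \text{ on }B,\qquad
\|Q(J)(e_\zeta b_\zeta)-e_\zeta\|_{h,B}\le C2^{-\delta N_\zeta}.
\end{equation}
Set $v=\sum c_\zeta e_\zeta b_\zeta$. Lemma~\ref{jets}(c) gives $|\del^\alpha(e_\zeta b_\zeta)|\le2\mm_\zeta\Theta_\zeta M_{|\alpha|}$, so $v\in G^M$ in the interior of $B$.

\emph{Step 3: $u-Q(J)v\in G^s$.} By \eqref{bz}, the series $\sum c_\zeta\big(Q(J)(e_\zeta b_\zeta)-e_\zeta\big)$ converges in the norm $\|\cdot\|_{h,B}$. It remains to justify applying $Q(J)$ term by term. For $s>1$ this follows from the continuity of $Q(J)$ on $\D'_s$.

For $s=1$ we use boundary values. By \eqref{bz} and Taylor's formula, $b_\zeta$ extends holomorphically, and for $y\in B$ and $\sqrt nH|y'|\le1/2$,
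\[
|b_\zeta(y+iy')|\le2\mm_\zeta\,(1-\sqrt nH|y'|)^{-1-\delta'|\zeta|/H}\le4\mm_\zeta\,e^{|\zeta||y'|/4}.
\]
Split $\Gamma_1\cap\Z^n$ into finitely many parts, each admitting an open convex cone of vectors $y'$ with $y'\cdot\zeta\ge|y'||\zeta|/2$ for all its elements $\zeta$. On the corresponding wedge, the subseries of $u$ and $v$ converge locally uniformly to holomorphic functions, on which $Q(J)$ acts term by term. The boundary values of these functions add up to $u$ and $v$, and $Q(J)$ commutes with taking boundary values. This proves the claim.

\emph{Step 4: $\Sigma(v)\subset\overline{\Gamma_2}$.} There is $c_1>0$ such that $|\zeta-\xi|\ge c_1(|\zeta|+|\xi|)$ for $\zeta\in\Gamma_1$ and $\xi\notin\Gamma_2$. Put $\lambda=\delta'(N_\zeta+N_\xi)+H$. If $\delta$ is small and $|\xi|$ is large, then $|\zeta-\xi|\ge2\sqrt n(2\lambda)^s$. For small $\kappa$, parts (a) and (e) of Lemma~\ref{jets} give
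\[
[b_\zeta g_{x,\xi}]_\lambda(y)\le2\mm_\zeta\,e^{-\kappa|\xi||y-x|^2/2}.
\]
Let $W$ be a closed cube centered at the origin, inside $B$. We apply Lemma~\ref{jets}(d) to each integral $\int_We_{\zeta-\xi}b_\zeta g_{x,\xi}$ and sum using \eqref{sum}. This yields
\[
|\mathsf T(1_Wv)(x,\xi)|\le C\big(2^{-\delta'N_\xi/H}+e^{-c|\xi|}\big),\qquad x\in\tfrac12W,\quad\xi\notin\Gamma_2,
\]
and (W1) gives the claim.

\emph{Step 5: $Pv\in G^s$.} By \eqref{comm} and Step 3, $Q(J')Pv=PQ(J)v$ is of class $G^s$ near the origin. Proposition~\ref{reg}(1) shows that $\Sigma(Pv)$ does not meet $\Gamma$. But $\Sigma(Pv)\subset\Sigma(v)\subset\Gamma$ by Step 4. So $\Sigma(Pv)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and $(1)\Rightarrow(5)$ are clear. Let $u\in\D'_s(U)$ and $Pu\in G^s(U)$, where $U$ is a neighborhood of the origin on which $J$ is defined.

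Assume (4). The function $v$ of Proposition~\ref{rep} is then of class $G^s$ near the origin. Hence so are $Q(J)v$ and $u$.

Assume (5). For each admissible $Q$, \eqref{comm} gives $PQ(J)u\in G^s(U)$, so $Q(J)u\in\D'_r(U)$. By Proposition~\ref{reg}(2), $\Sigma(u)$ does not meet $\Gamma$. By (W2) it is contained in $\Gamma$, so it is empty.
\end{proof}

The remaining two conditions of the constant coefficient theorem \cite[Theorem 3.3]{LR} fit in as follows.

\begin{Cor}
Assume $(\mathfrak a)$, and let $\mathcal G$ be $\D'$ or $\Cinf$. If $P$ is $\hypo(\D'_s,\mathcal G)$, then it is $\hypo(\D'_s,G^s)$. The converse holds if $P$ is a scalar operator which is locally solvable in $\mathcal G$.
\end{Cor}

\begin{proof}
The first hypothesis implies (5). For the converse, given $u\in\D'_s$ with $Pu\in\mathcal G$, solve $Pw=Pu$ locally with $w\in\mathcal G$. Then $u-w\in G^s$.
\end{proof}

\begin{Cor}\label{horm}
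For a H\"ormander's operator $P$ satisfying $(\mathfrak a)$, the following are equivalent: $P$ is $\hypo(\D',G^s)$; $P$ is $\hypo(\D'_s,\Cinf)$; $\tr P$ is $\hypo(\D',G^s)$.
\end{Cor}

\begin{proof}
Transposing $PJ=J'P$ shows that $\tr P$ satisfies $(\mathfrak a)$. If $P$ is $\hypo(\D',G^s)$, then $\tr P$ is $\hypo(\D'_s,\Cinf)$ by \eqref{dual}. By Theorem~\ref{main}, the latter implies that $\tr P$ is $\hypo(\D',G^s)$. Exchanging $P$ and $\tr P$ closes the circle of implications.
\end{proof}

\begin{Exe}[Tube type]
Let $P=P(t,\del_t,\del_x)$ have $G^s$ coefficients depending only on $t$, and suppose that $\xi\ne0$ on $\Char P$, where $\xi$ is dual to $x$. Then $(\mathfrak a)$ holds with $J=-\Delta_x$. For one operator with real-analytic coefficients, this is the hypothesis of \cite[Theorem 5.1]{LR}. That theorem is the implication $(4)\Rightarrow(1)$ with $s>1$ and $M_k=k!^r$.

For instance, the Oleinik operator $\del_t^2+t^{2p-2}\del_{x_1}^2+t^{2q-2}\del_{x_2}^2$, with $p\ge q\geq1$, is $\hypo(\D',G^s)$ exactly when $s\ge p/q$ \cite{BT,Ch}. By Corollary~\ref{horm}, it is $\hypo(\D'_s,\Cinf)$ exactly when $s\ge p/q$.
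\end{Exe}

\begin{Exe}[Lie groups]
Every left-invariant system on a Lie group satisfies $(\mathfrak a)$, whatever its order. Take $J=-\sum Y_i^2$, where the $Y_i$ form a basis of real right-invariant vector fields. Systems with constant coefficients are the abelian case.
\end{Exe}

\begin{Exe}[Locally integrable structures]
A locally integrable structure of class $G^s$ is generated near any point, in suitable coordinates, by vector fields $\mathrm L_i=\del_{t_i}+\sum_k\lambda_{ik}\del_{x_k}$. These commute with $G^s$ vector fields $\mathrm M_k$ which equal $\del_{x_k}$ at that point \cite{BCH}. So $(\mathfrak a)$ holds with $J=-\sum\mathrm M_k^2$. Here Theorem~\ref{main} reaches $\D'_s$ itself and allows $s=1$, whereas \cite[Theorem 7.4]{LR} treats $\D'_r$ for $r>s>1$.
\end{Exe}

\begin{Exe}[The ray is needed]\label{ray}
On $\mathbb C$, the operator $P=z\del_{\bar z}$ commutes with the elliptic operator $\del_{\bar z}$, and is itself elliptic off the origin. Let $u$ be smooth near the origin, with $f=Pu\in G^s$. Then $\del_{\bar z}^kf=z\,\del_{\bar z}^{k+1}u$ vanishes at the origin, so on a small disc
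\[
|\del_{\bar z}^{k+1}u|\le\sup|\nabla\del_{\bar z}^kf|\le C^{k+1}k!^s .
\]
By (W3), $P$ is $\hypo(\Cinf,G^s)$ for every $s\ge1$. It is never $\hypo(\D',G^s)$, because $P(\bar z/z)=1$. So in $(\mathfrak a)$ it is not enough to require $j\ne0$.
\end{Exe}

\section{A H\"ormander's operator whose hypoellipticity does not extend}\label{s4}

Fix an integer $q\ge3$ and consider on $\R^2$ the H\"ormander's operators
\[
P=\del_t^2+t^{2q-2}\del_y^2-y\del_y,\qquad \tr P=\del_t^2+t^{2q-2}\del_y^2+y\del_y+1 .
\]
Operators with this principal part and the translation invariant drift $t^k\del_y$ were studied by Bove and Mughetti \cite{BM}.

\begin{Teo}\label{counter}
Let $s\ge1$.
\begin{enumerate}
\item $P$ is $\hypo(\D',G^s)$.
\item $P$ is $\hypo(\D'_s,G^s)$ if and only if $s\ge q/2$. For $s<q/2$, the equation $Pu=0$ has a solution in $\D'_s\setminus\D'$ near the origin.
\item $\tr P$ is $\hypo(\Cinf,G^s)$ if and only if $s\ge q/2$.
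\item $\tr P$ is $\hypo(\mathcal B,\Cinf)$, and it is $\hypo(G^r,G^s)$ whenever $s<r<q/2$.
\end{enumerate}
\end{Teo}

Since $q$ is arbitrary, for every $s\ge1$ the implications $(2)\Rightarrow(1)$, $(4)\Rightarrow(3)$ and $(5)\Rightarrow(1)$ of Theorem~\ref{main} all fail among H\"ormander's operators without $(\mathfrak a)$.

In this section $\|\cdot\|$ is an $L^2$ norm, and $(\tau,\eta)$ is dual to $(t,y)$. Let $L$ be $P$ or $\tr P$, and write
\[
L=\del_t^2+a\del_y^2+\sigma y\del_y+c,\qquad a=t^{2q-2},\quad\sigma=\pm1 .
\]
Then
\begin{equation}\label{shift}
\del_y^kL=(L+\sigma k)\del_y^k .
\end{equation}
If $u\in\D'$ and $Lu\in G^s$, then $u$ is smooth and $WF_s(u)\subset\{t=\tau=0\}$. By (W3), $u$ is of class $G^s$ on any open set where
\begin{equation}\label{goal}
\|\del_y^ku\|\le C^{k+1}k!^s,\qquad k\ge0 .
\end{equation}

We also use the operator $A_\eta=-\del_t^2+\eta^2t^{2q-2}$ on $L^2(\R)$ and its quadratic form
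\[
I_\eta(\varphi)=\|\varphi'\|^2+\eta^2\|t^{q-1}\varphi\|^2 .
\]
By scaling, its eigenvalues are $\mu_i|\eta|^{2/q}$, with $0<\mu_0<\mu_1<\cdots$.

\subsection{Regularity of distribution solutions}

\begin{Lem}\label{off}
For every $s\ge1$, both $P$ and $\tr P$ are $\hypo(\D',G^s)$ on $\R^2\setminus\{0\}$.
\end{Lem}

\begin{proof}
Only the points $(0,y_0)$ with $y_0\ne0$ need attention. For $v\in\Cinf_c$, integration by parts gives
\[
\|v_{tt}+av_{yy}+\sigma y_0v_y\|^2=\|v_{tt}\|^2+\|av_{yy}\|^2+2\int a|v_{ty}|^2+\int(y_0^2-a'')|v_y|^2 .
\]
Here $a''(0)=0$. If $v$ is supported in a small rectangle $R$ centered at $(0,y_0)$, then $\|(y-y_0)v_y\|+\|v\|\le2\operatorname{diam}(R)\|v_y\|$. Therefore
\begin{equation}\label{max}
\|av_{yy}\|+\|v_y\|\le C\|Lv\|,\qquad v\in\Cinf_c(R).
\end{equation}

Let $Lu\in G^s$ near $\overline R$, and let $2\rho_0$ be the length of $R$ in the variable $y$. Take a smooth cutoff $\theta(t)$, supported in the projection of $R$ and equal to $1$ near $0$. Put $u_k=\theta\del_y^ku$. Since $u\in G^s$ for $t\ne0$, \eqref{shift} gives $\|(L+\sigma k)u_k\|_{L^2(R)}\le C^{k+1}k!^s$.

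Let $\Phi_k(\rho)$ be the sum of the norms of $u_k$ and $au_{k+1}$ on $\{|y-y_0|<\rho\}$. Apply \eqref{max} to $\chi(y)u_k$, where $\chi$ is supported in $|y-y_0|<\rho$, equals $1$ for $|y-y_0|\le\rho-\epsilon$, and satisfies $|\chi^{(i)}|\le C\epsilon^{-i}$ for $i\le2$. For $k\ge1$ we obtain
\[
\Phi_{k+1}(\rho-\epsilon)\le C\big(C^{k+1}k!^s+(k+\epsilon^{-1})\Phi_k(\rho)+\epsilon^{-2}\Phi_{k-1}(\rho)\big).
\]
Fix an integer $K\ge1$ and take $\epsilon=\rho_0/(2K)$. By induction on $k$, $\Phi_k(\rho_0-k\epsilon)\le C_1^{k+1}K^{sk}$ for $k\le K$, with $C_1$ independent of $K$. The case $k=K$ gives \eqref{goal} near $(0,y_0)$.
\end{proof}

\begin{Pro}\label{origin}
$P$ is $\hypo(\D',G^s)$ for $s\ge1$, and $\tr P$ is $\hypo(\D',G^s)$ for $s\ge q/2$.
\end{Pro}

\begin{proof}
Let $Pu=f\in G^s$ near a closed disc $D$ centered at the origin. We may assume that $u$ is real. By \eqref{shift}, $(P-k)\del_y^ku=\del_y^kf$. Since $Pw\le0$ at an interior maximum of a real function $w$, for $k\ge1$ we have
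\[
\sup_D|\del_y^ku|\le\sup_{\del D}|\del_y^ku|+k^{-1}\sup_D|\del_y^kf| .
\]
By Lemma~\ref{off}, $u\in G^s$ near $\del D$, and \eqref{goal} follows.

Now let $\tr Pu\in G^s$, with $s\ge q/2>1$. Put $w=\chi u$, where $\chi\in G^s_c$ equals $1$ near the origin. By Lemma~\ref{off}, $f=\tr Pw\in G^s_c$. Let $\hat w$ be the unitary Fourier transform of $w$ in $y$. Then \eqref{shift} gives
\[
-\re\,(\del_y^kf,\del_y^kw)_{L^2}\ge\int\big(\mu_0|\eta|^{2/q}-k-\tfrac12\big)\,\eta^{2k}\,\|\hat w(\cdot,\eta)\|^2\,d\eta .
\]
Splitting the integral at $|\eta|=R_k:=((k+2)/\mu_0)^{q/2}$, we find
\[
\|\del_y^kw\|^2\le\|\del_y^kf\|\,\|\del_y^kw\|+(k+2)R_k^{2k}\|w\|^2 .
\]
This implies \eqref{goal}.
\end{proof}

\subsection{A singular solution}
As in the classical constructions of non-analytic solutions (see \cite{Me}), we superpose functions close to the ground state of $A_\eta$. In our case their amplitude grows with $\eta$. We control it by a Dirichlet quotient, in the manner of Agmon and Nirenberg \cite{AN}.

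\begin{Lem}\label{V}
There are $\eta_0\ge1$, $C,c>0$ and a smooth real function $V$ on $\R\times(\eta_0,\infty)$, real-analytic in $t$, such that
\[
\eta\del_\eta V=A_\eta V,\qquad|V(t,\eta)|\le Ce^{C\eta^{2/q}},\qquad V(0,\eta)\ge c .
\]
\end{Lem}

\begin{proof}
Let $\mathcal V\subset H^1(\R)$ be the real form domain of $A_1$. The ground state of $A_1$ does not vanish at $0$, and a unit vector with $I_1(\varphi)$ close to $\mu_0$ is close to it in $H^1$, up to sign. By scaling, there are $\mu\in(\mu_0,\mu_1)$ and $c>0$ such that, for $\eta\ge1$,
\begin{equation}\label{near}
I_\eta(\varphi)\le\mu\eta^{2/q}\|\varphi\|^2\ \Longrightarrow\ |\varphi(0)|\ge c\|\varphi\| .
\end{equation}
Fix $\mu'\in(\mu_0,\mu)$. Choose increasing finite-dimensional subspaces $\mathcal V_i$, with dense union in $\mathcal V$, such that the operator $A_{\eta,i}$ defined by $I_\eta$ on $\mathcal V_i$ has lowest eigenvalue at most $\mu'\eta^{2/q}$ for $1\le\eta\le i$. By the min-max principle, its other eigenvalues are at least $\mu_1\eta^{2/q}$.

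Let $V_i$ solve the linear system $\eta V_i'=A_{\eta,i}V_i$ on $[1,i]$, with $V_i(i)$ a lowest eigenvector. Put $\Lambda=I_\eta(V_i)/\|V_i\|^2$. Since $I_\eta$ increases with $\eta$,
\[
\eta\Lambda'\ge2\,\frac{\|(A_{\eta,i}-\Lambda)V_i\|^2}{\|V_i\|^2}\ge2\dist(\Lambda,\operatorname{spec}A_{\eta,i})^2 .
\]
Where $\Lambda=\mu\eta^{2/q}$, the right-hand side is at least $2\min(\mu-\mu',\mu_1-\mu)^2\eta^{4/q}$. Hence there is $\eta_0$, independent of $i$, such that $\Lambda-\mu\eta^{2/q}$ has positive derivative at each of its zeros in $[\eta_0,i]$. This function is negative at $\eta=i$, so it is negative on all of $[\eta_0,i]$.

By \eqref{near}, $V_i(0,\eta)$ does not vanish on this interval. Normalize $V_i$ so that $V_i(0,\eta)>0$ and $\|V_i(\eta_0)\|=1$. Since $\eta(\log\|V_i\|)'=\Lambda$, we get
\[
1\le\|V_i\|\le e^{q\mu\eta^{2/q}/2},\qquad I_\eta(V_i)\le\mu\eta^{2/q}\|V_i\|^2,\qquad V_i(0,\eta)\ge c .
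\]
A subsequence converges weakly in $L^2_{\rm loc}([\eta_0,\infty);\mathcal V)$. The upper bounds pass to the limit $V$. So does the inequality $V_i(0,\eta)\ge c$, because evaluation at $t=0$ is a continuous linear form on $\mathcal V$. Testing against $\bigcup\mathcal V_i$ shows that $\eta\del_\eta V=A_\eta V$ in the sense of distributions. This is a parabolic equation with real-analytic coefficients and time variable $-\eta$. Its solutions are smooth, and real-analytic in the space variable $t$ \cite{Fr}.
\end{proof}

\begin{Pro}\label{sing}
If $1\le s<q/2$, there is $u\in\D'_s$ near the origin such that $Pu=0$ and $u$ is not a distribution on any neighborhood of the origin.
\end{Pro}

\begin{proof}
We may assume $s>1$, since ultradistributions are hyperfunctions. Fix $\eta_1>\eta_0$ and put
\[
u_0(t,y)=\int_{\eta_1}^\infty e^{iy\eta}\,V(t,\eta)\,\frac{d\eta}\eta .
\]
Since $2/q<1/s$, this defines an element of $\D'_s(\R^2)$, which is a continuous function of $t$ with values in $\D'_s(\R)$. From $P(e^{iy\eta}V/\eta)=-\del_\eta(e^{iy\eta}V)$ we get
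\[
Pu_0=e^{iy\eta_1}V(t,\eta_1),
\]
which is real-analytic.

Suppose that $u_0$ were a distribution near the origin. It would be real-analytic there, by Proposition~\ref{origin}. Now $u_0(0,\cdot)$ is the boundary value of $F(z)=\int_{\eta_1}^\infty e^{iz\eta}V(0,\eta)\,d\eta/\eta$ from the upper half-plane, so $F$ would extend holomorphically across $0$. This is impossible, because $V(0,\eta)\ge c$ forces $F(i\epsilon)\to\infty$ as $\epsilon\to0^+$.

Finally, the Cauchy--Kovalevskaya theorem gives a real-analytic $w$ near the origin with $Pw=Pu_0$. Take $u=u_0-w$.
\end{proof}

\subsection{A gap in the regularity of solutions of the transpose}

\begin{Pro}\label{gap}
If $1\le s<r<q/2$, then $\tr P$ is $\hypo(G^r,G^s)$.
\end{Pro}

\begin{proof}
Let $u\in G^r$ and $\tr Pu\in G^s$ near the origin. By Lemma~\ref{off}, $u\in G^s$ off the origin. Fix $\gamma\in(2/q,1/r)$ and a small $d>0$ with $d^2\le\gamma-2/q$. A dot will denote $\eta\del_\eta$. We first produce a smooth function $U(t,\eta)$, supported in $|t|<d$, such that for $\eta\ge1$
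\begin{equation}\label{U}
\dot U+A_\eta U=F,\qquad\|F\|\le Ce^{-c\eta^{1/s}},\qquad\|U\|+\|U_t\|\le Ce^{-c\eta^{1/r}},
\end{equation}
where the norms are taken in $t$.

For $s>1$, let $U$ be the Fourier transform in $y$ of $\chi u$, where $\chi\in G^s_c$ has small support and equals $1$ near the origin. For $s=1$, let
\[
U=\theta(t)\int_\Pi e^{-iy\eta}u(t,y)\,dy .
\]
Here $\theta\in\Cinf_c(-d,d)$ equals $1$ near $0$, and $\Pi$ is the polygonal path through $-d-id'$, $-d$, $d$, $d-id'$, with $d'>0$ small. This makes sense because $u$ is real-analytic off the origin. In this case $F$ consists of endpoint terms and of integrals whose path can be moved to $\operatorname{Im}y=-d'$, so it decays exponentially. The bound on $U$ and $U_t$ follows from repeated integration by parts along $\Pi$.

Next we prove a Carleman estimate. For $T\ge1$ and a small $\epsilon>0$, define $\phi$ by $\phi(1)=0$ and $\dot\phi=\min(\epsilon\eta^{1/s},T\eta^\gamma)$. Then $\ddot\phi\ge\gamma\dot\phi$ almost everywhere. Put $W=e^\phi U$ and $S=A_\eta-\dot\phi$, so that $\dot W+SW=e^\phi F$. Consequently
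\[
\|e^\phi F\|^2\ge\|SW\|^2+\eta\del_\eta(SW,W)+\ddot\phi\,\|W\|^2-2\eta^2\|t^{q-1}W\|^2 .
\]
The definition of $S$ and an integration by parts give
\[
\dot\phi\,\|W\|^2=I_\eta(W)-(SW,W),\qquad q\eta^2\|t^{q-1}W\|^2=I_\eta(W)-\re\,(SW,tW_t+\tfrac12W).
\]
Inserting these identities, we find
\begin{align*}
\|e^\phi F\|^2-\eta\del_\eta(SW,W)&\ge\|SW\|^2+\big(\gamma-\tfrac2q\big)I_\eta(W)-\|SW\|\big(2\|W\|+d\|W_t\|\big)\\
&\ge\tfrac12\big(\gamma-\tfrac2q\big)I_\eta(W)-2\|W\|^2\ \ge\ \|W\|^2
\end{align*}
for $\eta\ge\eta_2$, with $\eta_2$ independent of $T$. Integrate over $(\eta_2,\infty)$ against $d\eta/\eta$. The boundary term at infinity vanishes by \eqref{U}, since $\gamma<1/r$. If $\epsilon$ is small, the other terms on the left are bounded uniformly in $T$. Letting $T\to\infty$, we obtain
\[
\int_{\eta_2}^\infty e^{2s\epsilon\eta^{1/s}}\|U\|^2\,\frac{d\eta}\eta<\infty .
\]
Negative frequencies are treated in the same way, since $\tr P$ is invariant under $y\mapsto-y$.

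For $s>1$, \eqref{goal} now follows from Plancherel's formula. For $s=1$, the Fourier transform of $1_{[-d,d]}(y)\,\theta u$ differs from $U$ by the integrals over the vertical sides of $\Pi$. In the inversion formula over $\eta>0$, these contribute Cauchy integrals along the vertical sides, which are holomorphic near $y=0$ uniformly in $t$. The same is true for $\eta<0$. So \eqref{goal} holds near the origin in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Statement (1), and statement (3) for $s\ge q/2$, follow from Proposition~\ref{origin}. For $s\ge q/2$, applying \eqref{dual} to $\tr P$ shows that $P$ is $\hypo(\D'_s,\Cinf)$, and hence $\hypo(\D'_s,G^s)$ by (1). The rest of (2) is Proposition~\ref{sing}.

If $\tr P$ were $\hypo(\Cinf,G^s)$ for some $s<q/2$, it would be $\hypo(\D',G^s)$ by H\"ormander's theorem. Then \eqref{dual} would contradict Proposition~\ref{sing}. This completes (3). Statement (4) follows from (1) and \eqref{dual} with $s=1$, together with Proposition~\ref{gap}.
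\end{proof}

\appendix
\section{Entire functions of a differential operator}

Fix $s\ge1$. Let $L$ be a square matrix of differential operators of order $m\ge1$, with $G^s$ coefficients near the origin of $\R^n$. We assume that its principal symbol is scalar, and denote its value at the origin by $j(\xi)$. Fix an open cone $\Gamma$ and $c_0>0$.

\begin{Def}\label{adm}
An entire function $Q$ of one variable is \emph{admissible} if
\[
|Q(z)|\le C_\epsilon\exp\big(\epsilon|z|^{1/(sm)}\big)\qquad\text{for every }\epsilon>0,
\]
and the quantity
\[
\mm_\xi=\sup\big\{1/|Q(z)|:\ |z-j(\xi)|\le c_0|\xi|^m\big\}
\]
is bounded for $\xi\in\Gamma$, $|\xi|\ge1$.
\end{Def}

Our aim is to invert $Q(L)$ microlocally in $\Gamma$. For $s=1$, general invertibility theorems for operators of infinite order are due to Aoki \cite{Ao}. We need explicit bounds, for all $s$. We obtain them from a truncated series, in the spirit of H\"ormander's proof of \cite[Theorem 8.6.1]{H2}.

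\subsection{Pointwise norms}
Let $H\ge1$ and $\lambda\ge0$. For a smooth function $a$, possibly vector-valued, set
\[
[a]_\lambda(y)=\sup_\alpha\frac{|\del^\alpha a(y)|}{w_{|\alpha|}(\lambda)},\qquad w_k(\lambda)=\prod_{i=1}^k(\lambda+Hi)^s .
\]
This quantity is non-increasing in both $\lambda$ and $H$.

\begin{Lem}\label{jets}
The following estimates hold.
\begin{itemize}
\item[(a)] $[\del_ia]_{\lambda+H}\le(\lambda+H)^s[a]_\lambda$ and $[ab]_{\lambda+\lambda'+H}\le[a]_\lambda[b]_{\lambda'}$.
\item[(b)] If $|\del^\beta b|\le A(H/2)^{|\beta|}|\beta|!^s$ for all $\beta$, then $[ba]_\lambda\le2A[a]_\lambda$.
\item[(c)] $|\del^\alpha(e_\xi a)|\le(N_\xi+\lambda+H|\alpha|)^{s|\alpha|}[a]_\lambda$. Moreover, for each $\epsilon>0$ there is $h$ such that $(\lambda+Hk)^{sk}\le e^{\epsilon\lambda}h^kk!^s$ for all $k$ and $\lambda$.
\item[(d)] If $W$ is a closed cube and $|\theta|\ge\max\{1,2\sqrt n(2\lambda)^s\}$, then
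\[
\Big|\int_We_\theta\,a\Big|\le C_W\Big(2^{-\lambda/H}\sup_W[a]_\lambda+\sup_{\del W}[a]_\lambda\Big).
\]
\item[(e)] If $\delta>0$ and $e^3n\kappa\le\delta^s$, then $[g_{x,\xi}]_{\delta N_\xi}(y)\le e^{-\kappa|\xi||y-x|^2/2}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The first estimate follows from $w_{k+1}(\lambda)=(\lambda+H)^sw_k(\lambda+H)$. The second follows from Leibniz's rule and the inequality
\[
\sum_i\binom kiw_i(\lambda)w_{k-i}(\lambda')\le w_k(\lambda+\lambda'+H).
\]
For $s=1$ this is Vandermonde's identity for rising factorials. Raising that identity to the power $s$ gives the general case.

(b) Use Leibniz's rule and $\binom kiH^i\,i!^s\,w_{k-i}(\lambda)\le w_k(\lambda)$.

(c) The first estimate follows from Leibniz's rule. For the second, apply $x^{sk}\le k!^s(s/\epsilon)^{sk}e^{\epsilon x}$ with $x=\lambda+Hk$.

(d) Choose $i$ with $|\theta_i|\ge|\theta|/\sqrt n$, and integrate by parts $\lfloor\lambda/H\rfloor$ times in $y_i$. The estimate follows, because $w_k(\lambda)\le(2\lambda)^{sk}\le(|\theta_i|/2)^k$ for $k\le\lambda/H$.

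(e) Put $A=\kappa|\xi|$ and $k=|\alpha|\ge1$. For complex $z$ we have $|g_{x,\xi}(y+z)|\le e^{A|z|^2-A|y-x|^2/2}$. Cauchy's inequality on the polydisc of radius $\sqrt{k/(nA)}$ gives
\[
|\del^\alpha g_{x,\xi}(y)|\le(e^2nAk)^{k/2}e^{-A|y-x|^2/2}.
\]
On the other hand, $w_k(\lambda)\ge\prod_{i=1}^k(\lambda i)^{s/2}\ge(\lambda^sk/e)^{k/2}$. Take $\lambda=\delta N_\xi$.
\end{proof}

By (a), (b) and (c), with $H$ large, a $G^s$ function $\varphi$ locally satisfies $\|L^k\varphi\|_{h,W}\le C^{k+1}k^{smk}$ for some $h$ independent of $k$. The Taylor coefficients of an admissible $Q$ are $O(\epsilon^kk^{-smk})$ for every $\epsilon>0$. So the power series $Q(L)$ and $Q(\tr L)$ define continuous local operators on $G^s$. By transposition, $Q(L)$ acts on $\E'_s$ without enlarging supports, and therefore on the sheaf $\D'_s$. For $s=1$ it is a differential operator of infinite order in the sense of \cite{SKK}. In particular, it then acts continuously on holomorphic functions and commutes with taking boundary values.

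\subsection{A parametrix}

\begin{Lem}\label{par}
There are a closed ball $B$ centered at the origin, $H\ge1$ and $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, put $\delta'=(1+mH)\delta$, and let $Q$ be admissible. Then there are $C,h>0$ such that, for every $\xi\in\Gamma$ with $|\xi|\ge1$ and every $a$ with $[a]_{\delta N_\xi}$ bounded on $B$, one can find $b$ with
\begin{gather}
[b]_{\delta'N_\xi}\le2\mm_\xi[a]_{\delta N_\xi}\quad\text{at each point of }B,\label{p1}\\
\|Q(L)(e_\xi b)-e_\xi a\|_{h,B}\le C\,2^{-\delta N_\xi}\sup_B[a]_{\delta N_\xi}.\label{p2}
\end{gather}
The same holds with $\tr L$ and $e_{-\xi}$ in place of $L$ and $e_\xi$.
\end{Lem}

\begin{proof}
Write $N=N_\xi$, $j=j(\xi)$ and $\rho=c_0|\xi|^m$. The operator $E=e_{-\xi}Le_\xi-j$ has the form
\[
E=\sum_{|\alpha|=m}\big(l_\alpha(y)-l_\alpha(0)\big)\xi^\alpha+\sum_{|\gamma|<m,\ |\beta|+|\gamma|\le m}l_{\beta\gamma}(y)\,\xi^\gamma\del^\beta ,
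\]
with $G^s$ coefficients. So does $e_\xi\,\tr L\,e_{-\xi}-j$, and it is enough to treat $L$.

Take $B$ small and then $H$ large. By Lemma~\ref{jets}(b), multiplication by the first sum then multiplies $[a]_\lambda$ by at most $\rho/16$. We estimate the second sum by Lemma~\ref{jets}(a),(b) and Young's inequality. The result is
\[
[Ea]_{\lambda+mH}\le\big(\rho/8+C_1(\lambda+mH)^{sm}\big)[a]_\lambda
\]
at each point of $B$, for every $\lambda\ge0$. By iteration,
\begin{equation}\label{Ek}
[E^ka]_{\lambda_k}\le r_k^k\,[a]_{\delta N},\qquad\lambda_k=\delta N+kmH,\qquad r_k=\rho/8+C_1\lambda_k^{sm}.
\end{equation}

Let $K=\lfloor\delta N\rfloor$, and let $p(z)=\sum_{k\le K}p_kz^k$ be the Taylor polynomial of $1/Q(j+z)$ at $z=0$. Cauchy's inequality gives $|p_k|\le\mm_\xi\rho^{-k}$. Define $b=p(E)a$. For $k\le K$ we have $\lambda_k\le\delta'N$, and hence $r_k\le\rho/4$ if $\delta_0$ is small. So \eqref{Ek} implies \eqref{p1}.

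Next write $Q(j+z)p(z)=1+\sum_{k>K}R_kz^k$. Rearranging absolutely convergent series, we get
\[
Q(L)(e_\xi b)-e_\xi a=\sum_{k>K}R_k\,e_\xi E^ka .
\]
Let $k>K$. Then $\delta N<k$ and $\lambda_k\le(1+mH)k$. Hence
\[
1\le8r_k/\rho\le1+C_2(k/N)^{sm}\le e^{C_3k/N},
\]
where $C_2$ and $C_3$ do not depend on $\delta$ or $Q$. We require $e^{C_3\delta_0}\le2$. On the circle $|z|=8r_k$ we then have
\[
|p(z)|\le\mm_\xi(K+1)(8r_k/\rho)^K\le\mm_\xi\,k\,2^k .
\]
On the same circle $|j+z|\le C_\delta k^{sm}$, so $|Q(j+z)|\le C_\epsilon e^{\epsilon k}$ for every $\epsilon>0$. Cauchy's inequality now gives $|R_k|\,r_k^k\le C3^{-k}$, uniformly in $\xi$.

Finally, $N+\lambda_k\le(\delta^{-1}+1+mH)k$. By \eqref{Ek} and Lemma~\ref{jets}(c), there is $h$ such that
\[
\|e_\xi E^ka\|_{h,B}\le(3/2)^k\,r_k^k\,\sup_B[a]_{\delta N}.
\]
Summing over $k>K$ proves \eqref{p2}.
\end{proof}

The next lemma is where the omitted ray is used.

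\begin{Lem}\label{entire}
Assume $m\ge2$ and \eqref{sector}. If $\omega\ge0$ and $\omega(\xi)=o(N_\xi)$ as $|\xi|\to\infty$, there is an admissible $Q$ such that $\mm_\xi\le e^{-\omega(\xi)}$ for all large $\xi\in\Gamma$.
\end{Lem}

\begin{proof}
Put $\varrho=1/(sm)\le1/2$. Choose $t_i>0$ with $t_{i+1}\ge2t_i$ and $\omega(\xi)\le i^{-2}N_\xi$ for $|\xi|^m\ge t_i$. Let $\ell=1$ on $(0,t_1)$ and $\ell=1/i$ on $[t_i,t_{i+1})$. Then $\ell$ tends to zero and is slowly varying, that is, $\ell(At)/\ell(t)\to1$ for each $A>0$.

Let $Q(z)=\prod_k(1+z/z_k)$, where the $z_k$ are positive and their number in $(0,t]$ is
\[
\Big\lfloor\int_0^t\varrho\,\tau^{\varrho-1}\ell(\tau)\,d\tau\Big\rfloor\sim t^\varrho\ell(t).
\]
Valiron's theorem on canonical products with zeros on a ray \cite[Chapter I, \S17]{Le} states that for such a product
\[
\frac{\log|Q(te^{i\theta})|}{t^\varrho\ell(t)}\longrightarrow\frac{\pi\cos\varrho\theta}{\sin\pi\varrho}\qquad(t\to\infty),
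\]
uniformly for $\theta$ in compact subsets of $(-\pi,\pi)$.

Since $|Q(z)|\le Q(|z|)$, the growth condition of Definition~\ref{adm} holds. By \eqref{sector}, the discs in that definition lie in a sector $|\arg z|\le\theta_0<\pi$, and on them $|z|$ is comparable to $|\xi|^m$. In this sector $Q$ has no zeros, and $\cos\varrho\theta_0>0$. Hence $Q$ is admissible, and for large $\xi\in\Gamma$,
\[
-\log\mm_\xi\ge cN_\xi\,\ell(|\xi|^m)\ge N_\xi\,\ell(|\xi|^m)^2\ge\omega(\xi).\qedhere
\]
\end{proof}

\subsection{Microlocal regularity}
The second part of the following result is a variant of the microlocal theorem of iterates of Bolley, Camus and Mattera \cite{BCM}.

\begin{Pro}\label{reg}
Let $u$ be a section of $\D'_s$ near the origin, possibly vector-valued. Then $\Sigma(u)\cap\Gamma=\emptyset$ in each of the following cases:
\begin{enumerate}
\item for some admissible $Q$, $Q(L)u$ is of class $G^s$ near the origin;
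\item $m\ge2$, \eqref{sector} holds, and there are $r>s$ and a neighborhood $U$ of the origin such that $Q(L)u\in\D'_r(U)$ for every admissible $Q$.
\end{enumerate}
\end{Pro}

\begin{proof}
We use Lemma~\ref{par} for $\tr L$, with $\delta$ so small that $4\sqrt n\,\delta'\le1$, and take $\kappa$ as in Lemma~\ref{jets}(e). Since $Q(L)$ is local, we may assume that $u$ has compact support in the interior of $B$. Take $a=g_{x,\xi}$, multiplied by a basis vector if $u$ is vector-valued. Then \eqref{pair}, \eqref{p1} and \eqref{p2} give, for $\xi\in\Gamma$ with $|\xi|\ge1$,
\[
\mathsf Tu(x,\xi)=\langle Q(L)u,e_{-\xi}b\rangle+O(2^{-\delta N_\xi}),\qquad
[b]_{\delta'N_\xi}(y)\le2\mm_\xi\,e^{-\kappa|\xi||y-x|^2/2}.
\]
Let $W$ be a small closed cube centered at the origin, near which $Q(L)u$ has the assumed regularity. In case (2) it does not depend on $Q$. Write $Q(L)u=\nu+\nu'$, where $\nu'$ vanishes in the interior of $W$. In case (1) we take $\nu=1_Wf$ with $f\in G^s$, and in case (2) we take $\nu\in\E'_r$, supported inside $B$. For $x\in\frac12W$, \eqref{pair} and Lemma~\ref{jets}(c) give
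\[
|\langle\nu',e_{-\xi}b\rangle|\le C_\epsilon e^{\epsilon N_\xi-c|\xi|}
\]
for every $\epsilon>0$, with $c>0$ independent of $\epsilon$. So this term decays exponentially.

In case (1), we increase $H$, keeping $\delta'$ fixed, until Lemma~\ref{jets}(b) applies to $f$ on $W$. The bound on $b$ remains valid. Lemma~\ref{jets}(d) with $\lambda=\delta'N_\xi$ then gives $|\langle\nu,e_{-\xi}b\rangle|\le Ce^{-cN_\xi}$, and we conclude by (W1).

In case (2), Lemma~\ref{jets}(c) gives, for $|\alpha|=k$,
\[
|\del^\alpha(e_{-\xi}b)|\le2\mm_\xi(2N_\xi+Hk)^{sk}\le C^{k+1}k!^r\,\mm_\xi\,e^{r|\xi|^{1/r}}.
\]
Hence, for every admissible $Q$,
\begin{equation}\label{last}
\Psi(\xi):=\sup_{x\in\frac12W}|\mathsf Tu(x,\xi)|\le C_Q\big(\mm_\xi\,e^{r|\xi|^{1/r}}+e^{-cN_\xi}\big).
\end{equation}
Suppose that no estimate $\Psi(\xi)\le Ce^{-c'N_\xi}$ with $c'>0$ holds in $\Gamma$. Then there are distinct $\xi_i\in\Gamma$ with $N_{\xi_i}\ge i^2$ and $\Psi(\xi_i)\ge e^{-N_{\xi_i}/i}$. Put $\omega(\xi_i)=2N_{\xi_i}/i+r|\xi_i|^{1/r}$, and $\omega=0$ elsewhere. The function $Q$ given by Lemma~\ref{entire} violates \eqref{last} for large $i$. So such an estimate does hold, and (W1) finishes the proof.
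\end{proof}

\end{document}
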